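\documentclass[11pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb}
\let\ge\geqslant
\let\le\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Dv}{\Delta_v}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Models of curves and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

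\begin{abstract}
Let $f(x,y)=0$ be a $\Dv$-regular curve over a discretely valued field. A theorem of
T.~Dokchitser reads off a regular normal crossings model and a basis of integral
differentials from the Newton polytope of $f$. We give a short proof, valid over any residue
field. It obtains the basis by dividing by $f$ with remainder. Baker's genus formula becomes a
consequence, and the basis turns out to require no regularity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Dokchitser's paper \cite{Dok}.
Fix a field $K$ with a discrete valuation $v_K$, valuation ring $O_K$, uniformiser $\pi$ and
residue field $k$. We assume nothing about completeness, perfectness or characteristic.
Let $f=\sum a_{ij}x^iy^j$ be a Laurent polynomial over $K$ whose Newton polygon $\Delta$ has
positive area. We work throughout with the unbounded polyhedron
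$$
  \Gamma=\text{convex hull}\bigl\{(i,j,v_K(a_{ij}))\bigm|a_{ij}\ne0\bigr\}+\R_{\ge0}\,(0,0,1).
$$
For the model $\cC_\Delta/O_K$ of the curve $f=0$ defined in \cite{Dok},
\begin{itemize}
\item[---] the bounded facets of $\Gamma$ give components of the special fibre;
\item[---] the bounded edges of $\Gamma$ give the chains of $\PP^1$s attached to them;
\item[---] the interior lattice points of $\Gamma$ give the integral differentials.
\end{itemize}

\subsection{Regular model}

The bounded faces of $\Gamma$ form the graph $\Dv$ of a convex function $v\colon\Delta\to\R$.
Those of dimension 2 and 1 project to the \emph{$v$-faces} $F$ and \emph{$v$-edges} $L$ of
$\Delta$. A $v$-edge is \emph{inner} if it lies on two $v$-faces $F_1,F_2$, and \emph{outer}
if it lies on only one, $F_1$. The denominators $\delta_F,\delta_L$, the $k$-schemes
$\bar X_F,X_L$, the slopes $s_1^L,s_2^L$ and $\Dv$-regularity are recalled in \S\ref{sSetup}.
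For each $L$ choose fractions with positive denominators
\begin{equation}\label{fractions}
  s_1^L=\frac{n_0}{d_0}>\frac{n_1}{d_1}>\dots>\frac{n_{r+1}}{d_{r+1}}=s_2^L,
  \qquad n_hd_{h+1}-n_{h+1}d_h=1,
\end{equation}
with $d_r=1$ if $L$ is outer. These choices determine $\cC_\Delta$.

\begin{theorem}[{\cite[Thm.~1.1]{Dok}}; here \ref{model}+\ref{diff}]\label{main}
Let $C/K$ be a smooth projective curve with a $\Dv$-regular equation $f=0$. Then $\cC_\Delta$
is a proper flat regular model of $C$. Its special fibre has strict normal crossings and is
made up of the following curves.
\begin{enumerate}
\item Each $v$-face $F$ contributes the smooth complete curve $\bar X_F$, with
multiplicity~$\delta_F$.
\item Each $v$-edge $L$ contributes one chain of $r$ projective lines for each point of
$X_L(\bar k)$, compatibly with $\Gal(k^s/k)$. The multiplicities along a chain are
$\delta_Ld_1,\dots,\delta_Ld_r$. It starts on $\bar X_{F_1}$, and ends on $\bar X_{F_2}$ if $L$
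is inner.\footnote{When $r=0$, an inner $L$ gives $|X_L(\bar k)|$ transversal intersections of
$\bar X_{F_1}$ and $\bar X_{F_2}$, and an outer $L$ gives nothing. An outer $L$ has $r=0$ if and
only if $\delta_L=\delta_{F_1}$.}
\end{enumerate}
If $f'_y\ne0$ in $K(C)$, then $H^0(\cC_\Delta,\omega_{\cC_\Delta/O_K})$ is the free
$O_K$-module on
$$
  \pi^{\lfloor v(i,j)\rfloor}x^iy^j\frac{dx}{xyf'_y},\qquad (i,j)\in\Delta(\Z),
$$
where $\Delta(\Z)$ is the set of lattice points interior to $\Delta$.
\end{theorem}

\subsection{Method}

In \cite{Dok} the basis is found in three stages. Baker's theorem over $K$ is proved by
computing the degree of a canonical divisor (\S2 and Appendix~A there). The orders of the forms
along the components are found by a Jacobian calculation, which needs a non-vanishing argument
and a special choice of chart in characteristic $p$ (Prop.~8.1). Finally, an induction over the
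$v$-faces shows that the forms span a saturated lattice (Thm.~8.12).

We replace the first and third stages by one observation: if $g\,dx/(\pi xyf'_y)$ is integral,
then the remainder of $g$ modulo $f$ is supported in the interior of $\Gamma$. Otherwise its
leading part along some facet would be narrower than that of $f$, and yet a multiple of it
(\S\ref{sDiv}). The second stage reduces to the invariance, up to sign, of
$\frac{dx}x\wedge\frac{dy}y\wedge\frac{dt}t$ under monomial substitutions (\S\ref{sDiff}).
No genus formula, Riemann--Roch theorem or vanishing theorem is used. Neither is
$\Dv$-regularity, so we get the basis for every $f$ (Theorem~\ref{diff}).

For the model itself (\S\ref{sModel}), one formula for the normal vectors of an edge replaces
the $3\times3$ matrices of \cite[\S4]{Dok} and their inverses. Properness, which is deduced
there from that of the special fibre, comes straight from the ultrametric inequality.
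Beyond basic commutative algebra and the language of fans, Theorem~\ref{main} relies on two
general results: the valuative criterion and the adjunction formula. Both are stated where
they are used.

\subsection{Remarks}

(a) The model, and the idea of treating $\pi$ as a third variable so that each chart has two
equations, come from \cite{Dok}, which builds on \cite[\S IV.3]{KKMS}. Our \S\ref{sModel}
shortens that construction without changing it. The properness argument is the usual one for
tropical compactifications \cite{Tev}. For later work that builds on the theorem, see
\cite{Mus,KMW}.

(b) The condition $d_r=1$ for outer $L$ is implicit in \cite[\S4]{Dok}, where the last chart has
determinant $d_r$. It loses nothing. For $r=0$ it is automatic, and for $r\ge1$ the last curve of
a chain as in (2) has self-intersection $-d_{r-1}/d_r$, which is an integer only if $d_r=1$.

(c) Smoothness of $C$ is a standing assumption and does not follow from $\Dv$-regularity,
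as $y^2=x^3+\pi$ over $\mathbb F_3((\pi))$ shows. Without it, our proof still gives a regular
model of the regular projective curve birational to $f=0$.

\subsection{Notation}

All faces are closed.

\medskip
\begin{tabular}{ll}
$A$, $C_0$ & the ring $K[x^{\pm1},y^{\pm1}]$ and the affine curve $\Spec A/(f)$\\
$S(g)$ & $\{(i,j,v_K(b_{ij}))\mid b_{ij}\ne0\}\subset\Z^3$, for $g=\sum b_{ij}x^iy^j\in A$\\
$\tilde F$, $\tilde L$ & the bounded faces of $\Gamma$ above $F$, $L$\\
$\chi^Q$ & the monomial $x^iy^jt^l$, for $Q=(i,j,l)\in\Z^3$\\
$\tilde f$ & $\sum_{Q\in S(f)}u_Q\chi^Q$, where $u_Q=a_{ij}/\pi^l\in O_K^\times$; so
  $\tilde f(x,y,\pi)=f$\\
weight & a linear form $w=(w_x,w_y,w_t)$ on $\R^3$ with $w_t\ge0$\\
normal of a facet & the primitive integral weight minimised on that facet of $\Gamma$
\end{tabular}

\section{Division with remainder}\label{sDiv}

The link between interior lattice points and differentials goes back to Baker \cite{Bak}, and in
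higher dimension to Khovanskii \cite{Kho}. Over a field it is usually proved by a degree count
\cite[\S2]{CDV}, \cite[\S2]{Dok}, or by adjunction and the vanishing of toric cohomology, as in
\cite{CC}. We use the elementary Proposition~\ref{division} instead. The remainders in its
proof serve as normal forms in the algorithm of \cite{CDV}. The choice of an extremal point in
Lemma~\ref{convex} refines one in the proof of \cite[Thm.~8.12]{Dok}.

\begin{notation}
For a weight $w$ and $g\in A$, put $w(g)=\min_{S(g)}w$, with $w(0)=\infty$. By Gauss's lemma this
is a valuation on $A$. Note that $w(f)=\min_\Gamma w$.

The \emph{width} of a non-empty compact subset of $\R^n$ is the largest minus the smallest value
on it of the first coordinate, which we call $i$. For $g\ne0$, let $\wid_w(g)$ be the width of the
subset of $S(g)$ on which $w$ is minimal.
\end{notation}

\begin{lemma}\label{wide}
If $g\equiv g'\bmod f$ and $w(g')>w(g)$, then $\wid_w(g)\ge\wid_w(f)$.
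\end{lemma}

\begin{proof}
Put $w^\pm=w\pm(\epsilon,0,0)$. For any non-zero $q\in A$ and all small $\epsilon>0$,
$$
  \epsilon\wid_w(q)=2w(q)-w^+(q)-w^-(q).
$$
Hence $\wid_w$ is additive on products. Write $g-g'=qf$. By continuity $w^\pm(g')>w^\pm(g)$ for
small $\epsilon$, so each of $w,w^+,w^-$ takes the same value on $g$ as on $qf$. Thus
$\wid_w(g)=\wid_w(q)+\wid_w(f)$.
\end{proof}

Let $\phi$ be a convex piecewise affine function on a full-dimensional polytope $D\subset\R^n$.
Its \emph{cells} are the projections $E\subset D$ of the $n$-dimensional faces of its graph.
The affine extension $\phi_E$ of $\phi|_E$ satisfies $\phi_E\le\phi$ on $D$, with equality exactly
on $E$.

\begin{lemma}\label{convex}
Let $S$ be a non-empty finite set of points $(P,z)\in D\times\R$, all with $i(P)<\max_Di$. Let
$\mu=\min_S\,(z-\phi(P))$. Then there is a cell $E$ such that $z-\phi_E(P)$ also has minimum $\mu$
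on $S$, and attains it on a set of smaller width than $E$.
\end{lemma}

\begin{proof}
Among the points of $S$ with $z-\phi(P)=\mu$, take $(P_0,z_0)$ with $i(P_0)$ largest. Moving
slightly from $P_0$ towards a point of $D$ with larger $i$, we find a cell $E\ni P_0$ with
$i(P_0)<\max_Ei$. On $S$ we have $z-\phi_E(P)\ge z-\phi(P)\ge\mu$, with equalities at $(P_0,z_0)$.
Whenever both are equalities, $P$ lies in $E$ and $i(P)\le i(P_0)<\max_Ei$.
\end{proof}

Let $I$ be the set of $g\in A$ such that $S(g)$ lies in the interior of $\Gamma$. Explicitly,
\begin{equation}\label{interior}
  I=\bigoplus_{(i,j)\in\Delta(\Z)}O_K\cdot\pi^{\lfloor v(i,j)\rfloor+1}x^iy^j.
\end{equation}
Every $g\in I$ has $w(g)>w(f)$ for all weights $w\ne0$. Here is a converse modulo $f$.

\begin{proposition}\label{division}
Suppose a class in $A/(f)$ has, for the normal $w$ of each facet of $\Gamma$, a representative
$g_w$ with $w(g_w)>w(f)$. Then it has a unique representative in $I$.
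\end{proposition}

\begin{proof}
After a $\mathrm{GL}_2(\Z)$-substitution in $x,y$, no edge of $\Delta$ is parallel to the $j$-axis.
Let $[\alpha,\beta]$ be the range of $i$ on $\Delta$. The coefficients of $x^\alpha$ and $x^\beta$
in $f$ are now units of $K[y^{\pm1}]$. By division with remainder, the class has a unique
representative $g$ whose exponents satisfy $\alpha\le i<\beta$. This gives uniqueness, and we
show that $g\in I$. We may assume $g\ne0$. By Lemma~\ref{wide} with $g'=g_w$, the normal $w$ of
any facet satisfies
\begin{equation}\label{narrow}
  \wid_w(g)<\wid_w(f)\quad\Longrightarrow\quad w(g)>w(f).
\end{equation}

Apply Lemma~\ref{convex} with $D=[\alpha,\beta]$, with $\phi$ the function whose graph is the lower
boundary of $\Delta$, and with $S$ the set of exponents $(i,j)$ of $g$. The resulting cell $E$
corresponds to an edge of $\Delta$, and so to a vertical facet of $\Gamma$, with normal $w$, say.
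The function $j-\phi_E(i)$ is a positive multiple of $w-w(f)$, and $E$ has width $\wid_w(f)$. So
the lemma gives $\wid_w(g)<\wid_w(f)$, and then \eqref{narrow} gives $\mu>0$. That is, the
exponents of $g$ lie strictly above the lower boundary of $\Delta$. By the symmetry
$y\mapsto y^{-1}$, they lie strictly below the upper boundary. The two boundaries meet at
$i=\alpha$, so the exponents are interior to $\Delta$.

Now apply Lemma~\ref{convex} with $D=\Delta$, $\phi=v$ and $S=S(g)$. This time $E$ is a $v$-face,
and the same reasoning for the normal of $\tilde E$ gives $\mu>0$. So $S(g)$ lies strictly above
the graph of $v$, and $g\in I$.
\end{proof}

\section{Setup and main theorem}\label{sSetup}

We restate the definitions of \cite[\S3]{Dok} in terms of $\Gamma$. Below, $\lambda$ is a $v$-edge
or a $v$-face. Recall that the lattice points of a lattice segment or polygon generate all lattice
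points of its affine span.

\begin{definition}[Denominators and reductions]
Let $\delta_\lambda$ be the least common denominator of the values of $v$ on $\lambda\cap\Z^2$.
Let $M_\lambda\subset\Z^3$ be the group of vectors parallel to $\tilde\lambda$. Pick a vertex $Q_0$
of $\tilde\lambda$ and set
$$
  \bar f_\lambda=\sum_{Q\in S(f)\cap\tilde\lambda}(u_Q\bmod\pi)\,\chi^{Q-Q_0},\qquad
  X_\lambda=\Spec k[M_\lambda]/(\bar f_\lambda).
$$
Projection identifies $Q_0+M_\lambda$ with the affine lattice generated by the
$P\in\lambda\cap\Z^2$ with $v(P)\in\Z$, so this is the scheme $X_\lambda$ of \cite[3.7]{Dok}.
\end{definition}

\begin{definition}[Completion]\label{completion}
Let $g=0$ be a curve in a 2-dimensional torus over a field, with Newton polygon of positive area.
For each edge of the polygon, the monomials on which its inner normal is non-negative span the
coordinate ring of a copy of $\G_m\times\A^1$. Dividing $g$ by a monomial on that edge gives
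the equation of a curve in this copy. These curves, glued along $g=0$, form the
\emph{completion} of $g=0$. It is the closure of $g=0$ in the projective toric surface of the
polygon. We write $\bar X_F$ for the completion of $X_F$.
\end{definition}

\begin{definition}[$\Dv$-regularity]
We call $f$ \emph{$\Dv$-regular} if every $\bar X_F$ is smooth over $k$, and so is every $X_L$,
except possibly when $L$ is outer and $\delta_L=\delta_{F_1}$.
\end{definition}

This is equivalent to \cite[3.9]{Dok}, including the exception made there. Indeed, the chart of
$\bar X_F$ at $L$ has an equation $\bar f_L(X)+Y(\cdots)=0$, so it is smooth along $Y=0$ whenever
$X_L$ is smooth.

\begin{definition}[Slopes]\label{slopes}
Let $e\in\Z^2$ point from $L$ to the side of $F_1$ and form a basis of $\Z^2$ with a primitive
vector along $L$. Then $s_1^L$ is $\delta_L$ times the derivative of $v|_{F_1}$ along $e$. For
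inner $L$, define $s_2^L$ in the same way from $v|_{F_2}$, with the same $e$. For outer $L$, put
$s_2^L=\lfloor s_1^L\rfloor-1$.
\end{definition}

By convexity $s_1^L>s_2^L$. Sequences \eqref{fractions} exist, as every rational plane cone has a
unimodular subdivision \cite[\S2.6]{Ful}. For outer $L$, descend to $\lfloor s_1^L\rfloor$ and
append $s_2^L$.

\begin{theorem}\label{model}
For any $f$, the scheme $\cC_\Delta$ of \S\ref{sModel} has the following properties.
\begin{enumerate}
\item It is proper and flat over $O_K$, and its generic fibre is the completion of $C_0$.
\item Its special fibre is the sum of effective Cartier divisors
$$
  \sum_F\delta_F\,\bar X_F+\sum_L\sum_{h=1}^{r}\delta_Ld_h\,D_{L,h},\qquad
  D_{L,h}\cong X_L\times_k\PP^1.
$$
In each sequence $\bar X_{F_1},D_{L,1},\dots,D_{L,r},\bar X_{F_2}$ (without $\bar X_{F_2}$ if $L$ is
outer), neighbours meet in a copy of $X_L$. On $D_{L,h}$ these copies are $X_L\times\{0\}$ and
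$X_L\times\{\infty\}$. There are no other intersections.
\item If $f$ is $\Dv$-regular, then $\cC_\Delta$ is regular and its special fibre has strict normal
crossings.
\end{enumerate}
\end{theorem}

\section{Construction of the model}\label{sModel}

\subsection{The fan}\label{ssFan}

Fix a $v$-edge $L$, and choose a basis of $\Z^2$ in which $L$ is parallel to $(1,0)$ and
$e=(0,1)$. Then $\tilde L$ has direction $(\delta_L,0,a)$ with $a$ coprime to $\delta_L$. So the
integral linear forms constant on $\tilde L$ are exactly the
$$
  w(n,d)=(-ad,\,-n,\,\delta_Ld),\qquad (n,d)\in\Z^2.
$$
For $d>0$, the kernel of $w(n,d)$ is a plane of slope $n/(\delta_Ld)$ along $e$. Put
$w_h=w(n_h,d_h)$ for $0\le h\le r+1$, except that $w_{r+1}=w(-1,0)=(0,1,0)$ if $L$ is outer.

By \ref{slopes}, $w_0$ and $w_{r+1}$ are the normals of the two facets of $\Gamma$ through
$\tilde L$. They span the cone of weights that attain their minimum on $\Gamma$ along $\tilde L$.
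The vectors $w_1,\dots,w_r$ subdivide this cone, in order. By \eqref{fractions}, and $d_r=1$ in the
outer case, each pair $w_h,w_{h+1}$ is a basis of the lattice of all $w(n,d)$.

Let $\Sigma$ consist of the cones $\langle w_h,w_{h+1}\rangle$, for all $L$ and $0\le h\le r$, and
their faces. It subdivides part of the normal fan of $\Gamma$, so it is a fan. It is the one used
in \cite[\S4]{Dok}.

If $w$ is the normal of $\tilde F$, then $v(i,j)=(w(f)-w_xi-w_yj)/w_t$ on $F$. As $w$ is primitive
and $F\cap\Z^2$ generates $\Z^2$ affinely, $w_t=\delta_F$. In particular
$\delta_{F_1}=\delta_Ld_0$. For outer $L$ we have $n_r/d_r=\lfloor s_1^L\rfloor$, and so
\begin{equation}\label{rzero}
  r=0\iff d_0=1\iff\delta_L=\delta_{F_1}.
\end{equation}

\subsection{Charts}\label{ssCharts}

For $\sigma\in\Sigma$ let
$$
  A_\sigma=\{g\in A\mid w(g)\ge0\text{ for all }w\in\sigma\}.
$$
This ring is spanned over $O_K$ by the $x^iy^j\pi^l$ with $(i,j,l)$ in the dual cone of $\sigma$.
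Passing to a face of $\sigma$ inverts a monomial, and the $\Spec A_\sigma$ glue along common faces
to the toric scheme of $\Sigma$. By definition, $\cC_\Delta$ is the schematic closure of $C_0$ in it.
So $\cC_\Delta$ is covered by the charts $U_\sigma=\Spec A_\sigma/(fA\cap A_\sigma)$. Their rings
embed in the $K$-algebra $A/(f)$, so $\cC_\Delta$ is flat.

Let $\sigma=\langle w,w'\rangle$, where $w,w'$ are $w_h,w_{h+1}$ in either order. They extend to a
basis of the integral linear forms, so the group of monomials in $x,y,t$ has a basis $X,Y,Z$ with
$$
  \chi^Q=X^{*}\,Y^{w'(Q)}Z^{w(Q)}\qquad(Q\in\Z^3).
$$
The exponent of $X$ generates $M_L$. Let $Q_0$ be an endpoint of $\tilde L$. Both $w$ and $w'$
attain their minimum on $\Gamma$ at $Q_0$, so the ring $B=O_K[X^{\pm1},Y,Z]$ contains
$$
  G=\tilde f/\chi^{Q_0}\qquad\text{and}\qquad H=t-\pi=X^{*}\,Y^{w'_t}Z^{w_t}-\pi.
$$
The substitution $t\mapsto\pi$ maps $B$ onto $A_\sigma$. Its kernel is $HB$: this is clear after
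inverting $YZ$, and the primes $Y,Z$ do not divide $H$. The image of $G$ generates $fA$ and has
valuation $0$ under $w$ and $w'$, so it also generates $fA\cap A_\sigma$. Hence
\begin{equation}\label{chart}
  U_\sigma=\Spec O_K[X^{\pm1},Y,Z]/(G,H).
\end{equation}
As $A_\sigma$ is a domain, $H,G$ is a regular sequence. The open subset $YZ\ne0$ is $C_0$.

Inverting $\pi$ in \eqref{chart} gives $C_0$ if $w_t,w'_t>0$. Otherwise one of $w,w'$ is the normal
of a vertical facet, and we get the chart of \ref{completion} for the corresponding edge of
$\Delta$. So the generic fibre is the completion of $C_0$.

\subsection{Properness}

We use the valuative criterion in the following form \cite[Tag~0208]{St}. An $O_K$-scheme of
finite type is proper if, for each generic point $\eta$ and each discrete valuation ring $V$ over
$O_K$ with fraction field $\kappa(\eta)$, the point $\eta$ extends uniquely to a $V$-point.

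For $\cC_\Delta$ we have $\eta\in C_0$. Put $w=(\ord_Vx,\ord_Vy,\ord_V\pi)$. Then $A_\sigma$ maps
into $V$, that is, $\eta$ extends to a $V$-point of $U_\sigma$, if and only if $w\in\sigma$. Since
$f(\eta)=0$, at least two terms of $f$ have the smallest order. So the face of $\Gamma$ on which
$w$ is minimal is neither a vertex nor a vertical ray, and it contains some $\tilde L$. Thus $w$
lies in a cone of $\Sigma$, and an extension exists. Any extension factors through an affine
chart $U_\sigma$, so it equals the one given by the smallest cone containing $w$. This proves
\ref{model}(1).

\subsection{Special fibre}

Let $w$ be the primitive generator of a ray of $\Sigma$ with $w_t>0$. Define an effective Cartier
divisor $D_w$ by $Z=0$ on the charts \eqref{chart} with $w\in\sigma$, and as empty on the others.
These agree on overlaps, because a monomial is a unit on $U_\tau$ when all weights in $\tau$
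vanish on it. The equation $H=0$ shows that the special fibre is $\sum_ww_tD_w$.

Let $\tilde\lambda$ be the face of $\Gamma$ on which $w$ is minimal. Setting $Z=0$ turns $H$ into
$-\pi$ and kills the terms of $G$ that do not come from $\tilde\lambda$. Therefore
$$
  D_w\cap U_\sigma=\Spec k[X^{\pm1},Y]/(\bar f_\lambda),
$$
where $k[X^{\pm1},Y]$ is spanned by the monomials in the half-plane $\{w=0,\ w'\ge0\}$.
\begin{itemize}
\item If $w$ is the normal of $\tilde F$, then $\lambda=F$ and $w_t=\delta_F$. There is one chart
for each edge $L$ of $F$, and $w'$ restricts to an inner normal of that edge of $\tilde F$. These
are the charts of \ref{completion}, so $D_w=\bar X_F$.
\item If $w=w_h$ with $1\le h\le r$, then $\lambda=L$ and $w_t=\delta_Ld_h$. There are two charts,
with $w'=w_{h\pm1}$. Their half-planes are opposite, with rings $k[X^{\pm1},Y]$ and
$k[X^{\pm1},Y^{-1}]$. As $\bar f_L$ involves only $X$, we get $D_w=X_L\times\PP^1$.
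\end{itemize}
Two of these divisors $D_w,D_{w'}$ can meet only in a chart with $\sigma=\langle w,w'\rangle$. There
their intersection is $\{Y=Z=0\}=\Spec k[X^{\pm1}]/(\bar f_L)=X_L$. This proves \ref{model}(2).

\subsection{Regularity}

Suppose $f$ is $\Dv$-regular. By \eqref{rzero}, an outer $L$ with $\delta_L=\delta_{F_1}$ gives
neither a divisor nor an intersection. So all the $D_w$ and their intersections are smooth over $k$.

Take a closed point of $D_w$. The local ring of $\cC_\Delta$ there has dimension 2, and its quotient
by $Z$ is regular of dimension 1. So it is regular, with $Z$ as one of its regular parameters. If
the point lies on no other $D_{w'}$, then $\pi$ is a unit times $Z^{w_t}$. If it also lies on
$D_{w'}$, then $Y,Z$ generate the maximal ideal because $X_L$ is reduced, and $\pi$ is a unit times
$Y^{w'_t}Z^{w_t}$. So the crossings are strict and normal. By properness, every point of
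$\cC_\Delta$ specialises to a closed point of the special fibre, so $\cC_\Delta$ is regular.
This proves Theorem~\ref{model}.\qed

\medskip
In the $\Dv$-regular case the generic fibre is thus a regular proper curve birational to $C$, so
it is $C$. Together with \eqref{rzero}, this gives Theorem~\ref{main} up to its last assertion.

\section{Differentials}\label{sDiff}

We recall the adjunction formula (\cite[\S6.4]{Liu}, \cite[Ch.~III]{RD}). Let $U$ be a flat
$O_K$-scheme, cut out in a smooth $O_K$-scheme $W$ of relative dimension 3 by an ideal $J=(G,H)$
generated by a regular sequence. Then
$$
  \omega_{U/O_K}=\mathcal{H}om\bigl(\textstyle\bigwedge^2(J/J^2),\ \Omega^3_{W/O_K}|_U\bigr),
$$
compatibly with restriction to open subsets of $W$. Write $\Res\frac{\theta}{G,H}$ for the section
$G\wedge H\mapsto\theta$. It is a generator if $\theta$ is. On the smooth locus of $U$, the
identification $\omega_{U/O_K}=\Omega^1_{U/O_K}$ takes $\Res\frac{dG\wedge dH\wedge\xi}{G,H}$ to $\xi$.

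In particular, on $C_0$ the dualising sheaf is generated by
$$
  \rho=\Res\frac{\theta}{\tilde f,\ t-\pi},\qquad\text{where}\quad
  \theta=\frac{dx}x\wedge\frac{dy}y\wedge\frac{dt}t.
$$
Since $d\tilde f\wedge dt\wedge dx=xyt\,\tilde f'_y\,\theta$, wherever $f'_y$ is invertible we have
\begin{equation}\label{rho}
  \rho=\frac1\pi\cdot\frac{dx}{xyf'_y}.
\end{equation}

\begin{theorem}\label{diff}
For any $f$, the map $g\mapsto g\rho$ is an isomorphism
$I\to H^0(\cC_\Delta,\omega_{\cC_\Delta/O_K})$.
\end{theorem}

\begin{proof}
On a chart \eqref{chart} we have $dX\wedge dY\wedge dZ=\pm XYZ\,\theta$, because $X,Y,Z$ is a
basis of the group of monomials. So the dualising sheaf of $U_\sigma$ is freely generated by
$$
  \Res\frac{dX\wedge dY\wedge dZ}{G,H}=\pm XYZ\chi^{Q_0}\rho.
$$
The monomial $XYZ\chi^{Q_0}$ has valuations $w(f)+1$ and $w'(f)+1$ under $w$ and $w'$. Hence the
sections over $U_\sigma$ are exactly the
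$$
  g\rho\qquad\text{with}\quad g\in A,\quad w(g)>w(f),\quad w'(g)>w'(f).
$$
Sections are determined by their restrictions to $C_0$, which is schematically dense. So for
$g\in I$, the form $g\rho$ extends to every chart, and the extensions glue. Conversely, a global
section restricts to $\rho$ times a class in $A/(f)$. The normal of every facet of $\Gamma$ occurs
in some chart, so this class has a unique representative in $I$ by Proposition~\ref{division}.
\end{proof}

By \eqref{interior} and \eqref{rho}, this completes the proof of Theorem~\ref{main}. It also yields
Baker's formula, and so the genera of the components given in \cite[Thm.~3.13]{Dok}.

\begin{corollary}
If $\bar X_F$ is smooth, its genus is the number of lattice points $P$ interior to $F$ with
$v(P)\in\Z$.
\end{corollary}

\begin{proof}
These $P$ correspond to the interior lattice points of the Newton polygon of $\bar f_F$. Apply
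Theorems \ref{model}(1) and \ref{diff} to $\bar f_F$ over the field of Laurent series over $k$, and
pass to the generic fibre. This shows that their number is $\dim_kH^0(\bar X_F,\Omega^1)$. Finally,
$\bar X_F$ is geometrically connected, being an ample divisor on a normal projective toric surface
\cite[III.7.9]{Har}.
\end{proof}

\begin{example}
For $f=y^2-x^3-\pi$, the one bounded facet of $\Gamma$ has normal $(2,3,6)$. The vertical facets
have normals $(1,0,0)$, $(0,1,0)$, $(-2,-3,0)$, and the three cones are subdivided by $(1,1,2)$,
$(1,2,3)$, $(0,0,1)$ respectively. The last coordinates show a component of multiplicity 6 meeting
components of multiplicities 2, 3, 1. This is type II, in every residue characteristic. The interior
lattice points of $\Gamma$ are $(1,1,l)$ with $l\ge1$, so the integral differentials are generated
by $\pi xy\rho$, which is $dx/2y$ if $2\ne0$ in $K$.
\end{example}

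\end{document}
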